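# From very general to general: a short proof of the hyperbolicity of general surfaces of degree at least 18

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xie and Zhao proved that a general surface of degree at least 18 in $\mathbb P^3$ is Kobayashi hyperbolic, by means of a criterion for passing from very general to general fibres in a family of surfaces. We give a short proof of that criterion in full generality. It avoids the Lu–Miyaoka inequalities and every form of the Bogomolov–Miyaoka–Yau inequality. It uses instead one Chern class computation and the Castelnuovo–de Franchis–Bogomolov lemma, both proved here. The same argument covers open surfaces.

## 1. Introduction

We work over $\mathbb C$. Varieties, surfaces and algebraic curves are irreducible and reduced. A curve is *rational* or *elliptic* if its geometric genus is 0 or 1. An *entire curve* is a nonconstant holomorphic map from $\mathbb C$. *General* means in a nonempty Zariski-open set. *Very general* means outside a countable union of proper Zariski-closed sets.

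We reprove the following theorems of Xie and Zhao [XZ, §1.4].

**Theorem 1.** *Let $\mathcal X\to P$ be a smooth projective family of surfaces of general type over a smooth quasi-projective variety. Assume that:*

1. *a very general fibre contains no rational or elliptic curve;*
2. *for some $m\ge1$ and some line bundle $A$, there is a nonzero $\omega\in H^0(\mathcal X,\operatorname{Sym}^m\Omega^1_{\mathcal X/P}\otimes A)$ with $f^*(\omega|_{X_t})=0$ for every $t$ and every entire curve $f:\mathbb C\to X_t$.*

*Then a general fibre contains no rational or elliptic curve, and is Kobayashi hyperbolic.*

**Theorem 2.** *A general surface of degree $d\ge18$ in $\mathbb P^3$ contains no rational or elliptic curve, and is Kobayashi hyperbolic.*

Their results on complements of plane curves are recovered in §5.

### Previous work

Hyperbolicity of *very general* surfaces was proved by McQuillan [M2] for $d\ge36$, by Demailly–El Goul [DE] for $d\ge21$, and by Păun [P] for $d\ge18$. Demailly and El Goul asked whether "very general" can be replaced by "general", and [XZ] answered this.

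The computer-assisted papers [HHMX] and [CHLX] extend Theorem 2 to $d=17$ and $d=15,16$. Both quote [XZ] for the passage to general surfaces, and I know of no other proof of Theorem 1. The recent preprint [K], of which I have seen only excerpts, estimates the Hausdorff dimension of loci of non-hyperbolic hypersurfaces. Such an estimate does not by itself give a Zariski-open set, and it is not used here.

We keep the plan of [XZ]: lift the curves to a foliated surface as Bogomolov did [B1], bound their degree, and conclude by constructibility. The difficulty is the degree bound. In [XZ] it comes from two inequalities of Lu–Miyaoka [LM], which rest on the logarithmic Bogomolov–Miyaoka–Yau inequality. These are combined with a count of the singular points of the foliation and with Hodge index estimates involving the minimal model.

### What is new

The new ingredient is Proposition 4, a directly proved inequality for invariant curves. It simplifies the proof in three ways.

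- It replaces the whole degree argument just described. The Lu–Miyaoka and Bogomolov–Miyaoka–Yau inequalities are neither quoted nor reproved, and no singularity count or minimal model is needed. The bound $K\cdot C\le4g-4+\text{const}$ of [XZ] also improves to $2g-2+\text{const}$, apart from curves of bounded degree.
- It holds on every foliated surface and needs only a nef class. The auxiliary surfaces therefore need no polarization, and the construction in families takes a few paragraphs.
- It allows a boundary, so the cyclic covers of [XZ, §7] are unnecessary.

We also parametrize maps instead of curves, which avoids simultaneous normalization.

### External inputs

The first conclusion of Theorem 1 is proved from textbook algebraic geometry alone. The second conclusion and Theorem 2 use the following earlier results, exactly as [XZ] does. No result of [XZ] is used.

Here $\mathbb P(T)$ denotes the bundle of tangent lines. An algebraic or entire curve is *tangent to* a Zariski-closed set $W\subset\mathbb P(T)$ if its tangent lines at general points belong to $W$.

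**(C)** (Clemens [Cl].) A very general surface of degree $d\ge6$ in $\mathbb P^3$ contains no rational or elliptic curve.

**(J)** (Demailly–El Goul [DE] and Păun [P], in the relative form of [HHMX, Theorem 1.5].) Let $d\ge18$. There is a nonempty Zariski-open set $P$ of smooth surfaces of degree $d$, with universal family $\mathcal X\to P$, and a Zariski-closed $W\subsetneq\mathbb P(T_{\mathcal X/P})$ such that every entire curve in every fibre is tangent to $W$.

**(M)** (McQuillan [M1]; see [DE, Theorem 6.1].) Let $X$ be a smooth projective surface of general type. An entire curve tangent to a Zariski-closed $W\subsetneq\mathbb P(T_X)$ lies in an algebraic curve. This is the usual statement about multi-foliations, which are the components of $W$ dominating $X$.

**(B)** (Brody [Br].) A compact complex manifold without entire curves is Kobayashi hyperbolic.

## 2. An inequality for invariant curves

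We write line bundles additively. An *snc divisor* is a reduced divisor with simple normal crossings, possibly zero. The following lemma is classical [B2]; we include the standard proof.

**Lemma 3** (Castelnuovo–de Franchis–Bogomolov). *Let $D$ be an snc divisor on a smooth projective surface $Y$, and let $L\to\Omega^1_Y(\log D)$ be a nonzero map from a line bundle. If $L\cdot H>0$ for some nef $H$, then $L^2\le0$.*

*Proof.* We first show that a global logarithmic 1-form $\beta$ on a smooth projective surface is closed. Its residue along each boundary component $D_i$ is a holomorphic function, hence a constant $a_i$. Locally, then, $\beta$ is $\sum a_i\,dz_i/z_i$ plus a holomorphic form. So $\eta=d\beta$ is a holomorphic 2-form, and the current $\eta+2\pi i\sum a_i[D_i]$ is exact. Pair this current with the closed form $\bar\eta$, which restricts to zero on curves. We get $\int\eta\wedge\bar\eta=0$, so $\eta=0$.

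Now suppose $L^2>0$. For $k\gg0$ we have $(K_Y-kL)\cdot H<0$, hence $h^2(kL)=0$. By Riemann–Roch, $L$ is big. Thus some $kL$ has sections $s_0,s_1,s_2$ with $s_1/s_0$ and $s_2/s_0$ algebraically independent.

Adjoin $k$-th roots and resolve singularities. This gives a generically finite surjection $q:Y'\to Y$, with $Y'$ smooth projective and $q^{-1}(D)$ snc, such that $q^*s_i=u_i^k$ for sections $u_i$ of $q^*L$. The $u_i$ define nonzero logarithmic 1-forms $\beta_i$ on $Y'$, and $\beta_i=f_i\beta_0$ with $f_i=u_i/u_0$.

These forms are closed, so $df_1\wedge\beta_0=df_2\wedge\beta_0=0$. Hence $df_1\wedge df_2=0$, contradicting algebraic independence. ∎

Let $B=\sum B_i$ be an snc divisor on a smooth projective surface $S$. Put
$$\sigma(S,B):=(c_1^2-2c_2)\bigl(\Omega^1_S(\log B)\bigr)=K_S^2-2c_2(S)-\sum B_i^2. \tag{1}$$
The equality follows from the residue sequence
$$0\to\Omega_S^1\to\Omega_S^1(\log B)\to\bigoplus\mathcal O_{B_i}\to0,$$
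because $c_1^2-2c_2=2\operatorname{ch}_2$ is additive and $2\operatorname{ch}_2(\mathcal O_{B_i})=-B_i^2$.

For a curve $C\not\subset B$ with geometric genus $g$ and normalization $\nu$, put
$$\gamma(C):=2g-2+\#\nu^{-1}(B).$$

**Proposition 4.** *Let $N$ be a line bundle on $S$, and let $\alpha:N\to\Omega^1_S(\log B)$ be a map with finitely many zeros. Let $C\not\subset B$ be an invariant curve, meaning that $\alpha$ annihilates the tangent line of $C$ at its general points. Then for any nef $H$, either $H\cdot C\le-H\cdot N$, or*
$$(K_S+B)\cdot C\ \le\ \gamma(C)+(K_S+B-N)^2-\sigma(S,B). \tag{2}$$

*Proof.* Assume $H\cdot(N+C)>0$, and put
$$\delta:=\sigma(S,B)+(K_S+B)\cdot C-\gamma(C).$$
We must show that $\delta\le(K_S+B-N)^2$.

*Step 1: resolving $B+C$ does not decrease $\delta$.* Blow up a point at which $B+C$ is not snc. Replace $C$ by its strict transform, and $B$ by its strict transform plus the exceptional curve $E$. The new $B$ is again snc.

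Let $b\in\{0,1,2\}$ and $m$ be the multiplicities of $B$ and $C$ at the point. Then $m\ge1$, and $m\ge2$ if $b=0$. The number $K_S^2-2c_2(S)$ drops by 3, and $\sum B_i^2$ drops by $b+1$. The new $K_S+B$ is the pullback of the old one plus $(2-b)E$. The number $\gamma(C)$ changes only if $b=0$, and then it grows by the number of branches of $C$ at the point, which is at most $m$. So the changes are as follows.

| $b$ | $\sigma(S,B)$ | $(K_S+B)\cdot C$ | $\gamma(C)$ | $\delta$ |
|---|---|---|---|---|
| $2$ | $0$ | $0$ | $0$ | $0$ |
| $1$ | $-1$ | $m$ | $0$ | $m-1\ge0$ |
| $0$ | $-2$ | $2m$ | $\le m$ | $\ge m-2\ge0$ |

By embedded resolution of curves, finitely many such steps give $\pi:Y\to S$ on which $D:=B_Y+C_Y$ is snc. There, adjunction gives $(K_Y+B_Y)\cdot C_Y-\gamma(C_Y)=-C_Y^2$. By (1),
$$\delta\ \le\ \sigma(Y,B_Y)-C_Y^2\ =\ \sigma(Y,D). \tag{3}$$

*Step 2: the foliation bounds $\sigma(Y,D)$.* Put $V=\Omega^1_Y(\log D)$. Pull back $\alpha$ to a map $\pi^*N\to V$ and divide by its divisor of zeros. This gives a line bundle $L$ and a map $L\to V$ with finitely many zeros.

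Near a general point of $C$, choose coordinates with $C=\{x=0\}$. Invariance gives
$$\alpha=u\,dx+xv\,dy=x\Bigl(u\frac{dx}{x}+v\,dy\Bigr),$$
with $u$ a unit. So the divisor of zeros contains $C_Y$ with multiplicity one. All its other components are $\pi$-exceptional, since $\alpha$ has finitely many zeros. Setting $M:=c_1(V)-L=K_Y+D-L$, we obtain
$$\pi_*L=N+C,\qquad \pi_*M=K_S+B-N.$$

We now have three inequalities.

- $L^2\le0$. This is Lemma 3, since $L\cdot\pi^*H=(N+C)\cdot H>0$.
- $M^2\le(K_S+B-N)^2$. Indeed, $M-\pi^*\pi_*M$ is exceptional, so it is orthogonal to pullbacks and has nonpositive square.
- $c_2(V)\ge L\cdot M$. Indeed, $c_2(V)-L\cdot M=c_2(V\otimes L^{-1})$ counts the zeros of $L\to V$ with multiplicity.

Therefore
$$\sigma(Y,D)=(L+M)^2-2c_2(V)\ \le\ L^2+M^2\ \le\ (K_S+B-N)^2.$$
Together with (3), this proves (2). ∎

The inequality is sharp. Let $S$ be a product of two curves of genus at least 2, with $B=0$, foliated by the fibres of one projection. For a fibre $C$, both sides of (2) equal $2g(C)-2$.

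## 3. The degree bound in families

Throughout this section:

- $\mathcal X\to P$ is a smooth projective family of surfaces over a smooth quasi-projective variety, with a relatively ample line bundle $H$;
- $\mathcal B\subset\mathcal X$ is a relative snc divisor, possibly zero, such that $K_{X_t}+B_t$ is big for all $t$;
- $W\subsetneq\mathbb P(T_{\mathcal X/P})$ is Zariski closed, with its reduced structure.

To *shrink* $P$ is to replace it by a nonempty Zariski-open subset.

**Proposition 5.** *After shrinking $P$, there are constants $n,c>0$ such that*
$$H\cdot C\le n\,\gamma(C)+c$$
*for every $t\in P$ and every curve $C\subset X_t$ that is tangent to $W$ and not contained in $B_t$.*

*Proof.* The bundle $K_{\mathcal X/P}+\mathcal B$ is big on the generic fibre, since each of its multiples has the same $h^0$ there as on a very general fibre. By Kodaira's lemma, after shrinking $P$ we have
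$$n(K_{\mathcal X/P}+\mathcal B)\sim H+F$$
for some $n\ge1$ and some effective divisor $F$.

*The foliated surfaces.* Let $\mathcal S$ be the disjoint union, possibly empty, of projective resolutions of the components of $W$ that dominate $\mathcal X$. The projection $r:\mathcal S\to\mathcal X$ is generically finite, since $\dim W\le\dim\mathcal X$. Choose the resolutions so that $\mathcal B':=r^{-1}(\mathcal B)_{\rm red}$ is snc. By generic smoothness, we may shrink $P$ so that $\mathcal S\to P$ is smooth and $\mathcal B'$ is relatively snc.

The determinant of $r^*\Omega^1_{\mathcal X/P}(\log\mathcal B)\to\Omega^1_{\mathcal S/P}(\log\mathcal B')$ vanishes on an effective divisor $R$. The map $r$ is étale outside $R\cup\mathcal B'$, and
$$n(K_{\mathcal S/P}+\mathcal B')\sim r^*H+r^*F+nR. \tag{4}$$

Each $s\in\mathcal S$ determines a line in $T_{\mathcal X/P}$ at $r(s)$. The annihilators of these lines form a line subbundle of $r^*\Omega^1_{\mathcal X/P}$. Map it to $\Omega^1_{\mathcal S/P}(\log\mathcal B')$ by pulling back forms. This map has no zero outside $R\cup\mathcal B'$. Dividing by its divisor of zeros gives a line bundle $N$ and a map
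$$\alpha:N\to\Omega^1_{\mathcal S/P}(\log\mathcal B')$$
whose zero set has codimension at least 2, hence dimension at most $\dim P$. After shrinking $P$, the map $\alpha$ has finitely many zeros on each fibre.

Choose an effective divisor $Z\subset\mathcal X$ whose support contains $F$ and $r(R)$, and such that $\mathcal S\to W$ is an isomorphism over $\mathcal X\setminus Z$. Shrink $P$ so that $Z$ contains no fibre.

*The bound.* Let $C\subset X_t$ be as in the statement. If $C\subset Z$, then $H\cdot C\le H\cdot Z_t$, which is independent of $t$.

Otherwise, $x\mapsto(x,T_xC)$ lifts $C$ to a curve $C'$ in a connected component $S$ of the fibre $\mathcal S_t$. Put $B'=\mathcal B'|_S$. The map $C'\to C$ is birational, so
$$\gamma(C')=\gamma(C),\qquad r^*H\cdot C'=H\cdot C.$$
The curve $C'$ is not contained in $\mathcal B'$, $R$ or $r^*F$. At a general point of $C'$, therefore, $\alpha$ is the pullback of a covector annihilating $T_xC$. So $C'$ is invariant. Also, (4) gives
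$$H\cdot C\le n(K_S+B')\cdot C'.$$

Apply Proposition 4 on $S$ with the nef class $r^*H$. We find that
$$H\cdot C\le-r^*H\cdot N|_S\quad\text{or}\quad H\cdot C\le n\bigl(\gamma(C)+(K_S+B'-N|_S)^2-\sigma(S,B')\bigr).$$

The constants here are Chern numbers, on $S$, of bundles defined on $\mathcal S$. By Stein factorization, the surfaces $S$ are the fibres of finitely many smooth projective families over connected bases. So these numbers take finitely many values. Since $\gamma(C)\ge-2$, one constant $c$ covers all cases. ∎

Call a curve $C\subset X_t$ *special* if $C\not\subset B_t$ and $\gamma(C)\le0$. This means that its normalization, with the points over $B_t$ removed, is $\mathbb P^1$, $\mathbb C$, $\mathbb C^*$ or an elliptic curve. Equivalently, this Riemann surface admits an entire curve. When $\mathcal B=0$, the special curves are the rational and elliptic ones.

**Corollary 6.** *Suppose that every special curve in every fibre is tangent to $W$. If a very general fibre contains no special curve, then a general fibre contains none.*

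*Proof.* Shrink $P$ as in Proposition 5, so that all special curves satisfy $H\cdot C\le c$. Consider morphisms $f:\Gamma\to X_t$ with $1\le\deg f^*H\le c$, of the following two kinds:

- $\Gamma=\mathbb P^1$, and $f^{-1}(B_t)\subset\{0,\infty\}$;
- $\Gamma$ is a projective cubic $y^2=x(x-1)(x-\lambda)$ with $\lambda\ne0,1$, and $f^{-1}(B_t)=\emptyset$.

The normalization of a special curve is such a morphism. Conversely, the image of such a morphism is special.

As $t$ and $\lambda$ vary, the morphisms of degree between 1 and $c$ are parametrized by two relative Hom schemes of finite type [G]. The conditions on $f^{-1}(B_t)$ are constructible. By Chevalley's theorem, the set $\Sigma\subset P$ of fibres containing a special curve is constructible.

The set $\Sigma$ misses the very general points, so it contains no nonempty Zariski-open set. Being constructible, it is not Zariski dense. ∎

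## 4. Proofs of Theorems 1 and 2

For Theorem 1, let $W\subsetneq\mathbb P(T_{\mathcal X/P})$ be the set of tangent lines on which $\omega$ vanishes. For Theorem 2, take $\mathcal X\to P$ and $W$ from (J). In that case $K_{X_t}=\mathcal O(d-4)$ is ample, and (C) applies.

In both cases the fibres are of general type, a very general fibre has no rational or elliptic curve, and every entire curve in a fibre is tangent to $W$.

A rational or elliptic curve is the Zariski closure of an entire curve, so it is tangent to $W$. Corollary 6, with $\mathcal B=0$, shows that a general fibre contains no such curve.

For general $t$ we also have $W_t\ne\mathbb P(T_{X_t})$. By (M), an entire curve in $X_t$ would lie in an algebraic curve. It would lift to the normalization, so that algebraic curve would be rational or elliptic. Hence a general $X_t$ contains no entire curve, and it is hyperbolic by (B). ∎

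The degree restriction comes only from (J). Quoting the computer-assisted cases of (J) in [HHMX, Theorem 1.5] and [CHLX, Theorem 1.5], the same proof gives their range $d\ge15$.

## 5. Complements of two plane curves

Corollary 6 also gives the remaining main theorems of [XZ].

**Theorem 7** (Xie–Zhao). *Let $d_1,d_2\ge3$, or $d_1=2$ and $d_2\ge5$, or $d_1=1$ and $d_2\ge8$. Let $B=C_1+C_2$ be a general pair of plane curves of these degrees. Then the normalization of every rational curve not contained in $B$ has at least three points over $B$. Moreover, $\mathbb P^2\setminus B$ is Kobayashi hyperbolic and hyperbolically embedded in $\mathbb P^2$.*

*Proof.* We use the same three inputs as [XZ].

(a) (Hou–Wang–Xie [HWX, Theorems 1.1 and 1.2].) There is a nonempty Zariski-open set $P$ of snc pairs such that, for $t\in P$, every entire curve in $\mathbb P^2\setminus B_t$ lies in an algebraic curve. There is also a closed subset of $\mathbb P(T_{\mathbb P^2\times P/P}(-\log\mathcal B))$, with fibres of dimension at most 2 over $P$, that contains the logarithmic tangent lifts of all rational curves $C\not\subset B_t$ with $\#\nu^{-1}(B_t)\le2$.

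(b) (Chen [Ch, Corollary 1.19].) For very general $B$, every curve $C\not\subset B$ satisfies $\gamma(C)\ge(d_1+d_2-4)\deg C$.

(c) (Green [Gr].) If $\mathbb P^2\setminus B$, $C_1\setminus C_2$ and $C_2\setminus C_1$ contain no entire curves, then $\mathbb P^2\setminus B$ is hyperbolic and hyperbolically embedded in $\mathbb P^2$.

The bundle $K_{\mathbb P^2}+B$ is ample. Every plane curve meets $B$, so the special curves are exactly the rational curves in (a). Away from $\mathcal B$, the logarithmic and ordinary tangent bundles agree. Restrict the subset in (a) to this locus, and let $W$ be its closure in $\mathbb P(T_{\mathbb P^2\times P/P})$. Then $W$ is a proper closed subset, and all special curves are tangent to it.

By (b) and Corollary 6, a general pair has no special curve. This is the first assertion.

By (a), the Zariski closure of an entire curve in $\mathbb P^2\setminus B$ would be a special curve, so there is no such entire curve. Finally, for $\{i,j\}=\{1,2\}$, the curve $C_i\setminus C_j$ has Euler characteristic $-d_i(d_1+d_2-3)<0$, so it is hyperbolic. Now apply (c). ∎
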